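\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sd}{\mathrm{s.d.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Optimal Weak Concentration Bounds for First Passage Percolation Times on Graphs with General Traversal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the first passage time between two vertices of a finite graph, and let $\Xi$ be the largest traversal time on the minimal path. For independent Exponential times of arbitrary rates, Aldous showed that $X/\Ex X$ is concentrated exactly when $\Xi/\Ex X$ is small. We find the optimal quantitative form of this theorem. If $\delta$ is the $L^0$ norm of $\Xi/\Ex X$, then $\sd(X)/\Ex X$ lies between constant multiples of $\delta^{3/2}/\log(2/\delta)$ and $\delta^{1/2}$, and both orders are attained. We also determine exactly which distributions can replace the Exponential: those with finite variance whose distribution function is doubling and reverse doubling at zero. For each of these the same two orders are optimal, and for every other distribution even the qualitative theorem is false.
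\end{abstract}

\vspace{0.1in}
{\em Key words and phrases:} Concentration inequality, fluctuation lower bound, first passage percolation, doubling condition, exponential tilting.

\section{Introduction}
\label{sec:intro}
A sum of independent Exponential random variables is relatively close to its mean just when no single term makes up a noticeable part of it. Aldous \cite{aldous} discovered that this principle survives when one minimizes the sum over all paths between two vertices of an arbitrary graph. His theorem is uniform over graphs and rates, but it is essentially qualitative, and its proof treats percolation as a Markov chain, which ties it to the Exponential distribution. That leaves two questions. What are the true bounds relating the spread of the optimal cost to the size of its largest term? And, as raised in the last remark of \cite{aldous}, for what other shapes of distribution does the principle hold?

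We answer both. Section \ref{sec:reg} introduces the condition on distributions that turns out to be necessary and sufficient. The results and their background are in section \ref{sec:FPP}, and the proofs are in sections \ref{sec:UB}--\ref{sec:examples}.

\subsection{A regularity condition}
\label{sec:reg}
Let $\xi\ge 0$ have distribution $\nu$, distribution function $F$ and mean $\ell\in(0,\infty)$. For $K\ge2$, call $\xi$ (or $\nu$) {\em $K$-regular} if
\begin{align}
\Ex\xi^2&\le K\ell^2, \tag{R1}\\
F(2t)&\le KF(t)\quad\mbox{for all }t>0, \tag{R2}\\
F(t/K)&\le \tfrac12F(t)\quad\ \mbox{for all }0<t\le\ell . \tag{R3}
\end{align}
Call it {\em regular} if it is $K$-regular for some $K$. Each condition weakens as $K$ grows, and is unaffected by rescaling $\xi$. In particular one value of $K$ serves for all Exponential distributions. More generally, any distribution with finite variance for which $F(t)$ has order $t^\alpha$ as $t\downarrow0$, for some $\alpha>0$, is regular. This covers the Uniform$(0,1)$, Gamma and Weibull distributions. Atoms and gaps in the support are allowed. Note that (R2) forces $F(t)>0$ for $t>0$, and (R3) forces $F(0)=0$. Conditions like (R2) and (R3) are familiar from the theory of stochastic compactness of sample extremes \cite{dehaan}.

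Throughout, $c$ and $C$ are positive constants depending only on $K$, which may change from line to line. For $0<t\le\infty$ put
\[ \bar t:=t\wedge\ell,\qquad J(t):=\left(\frac{\bar t}{2K},\frac{\bar t}{2}\right] . \]
For $s>0$ let $\nu^s$ be the {\em tilted} probability distribution proportional to $\re^{-a/s}\nu(da)$.

\begin{Lemma}
\label{L:basic}
If $\xi$ is $K$-regular then $F(\ell)\ge c$, and for all $s,t>0$,
\begin{gather}
F(\bar t)\ge\nu(J(t))\ge cF(t), \label{J}\\
\Ex[\xi^j;\,\xi<t]\ge c\,\bar t^{\,j}F(t)\qquad(j=1,2), \label{trunc}\\
cF(s)\le \Ex\,\re^{-\xi/s}\le\Ex\big[(1+\xi/s)^3\re^{-\xi/s}\big]\le CF(s), \label{laplace}\\
\int (1+a/s)^3\,\nu^s(da)\le C,\qquad \nu^s(J(t))\ge c\,\re^{-t/2s}\,\frac{F(t)}{F(s)} . \label{tilt}
\end{gather}
\end{Lemma}
{\bf Proof.}
By (R2) and Markov's inequality, $F(\ell)\ge F(2\ell)/K\ge1/(2K)$, so $F(\bar t)\ge F(t)/(2K)$. By (R3) and (R2), $\nu(J(t))\ge\frac12F(\bar t/2)\ge F(\bar t)/(2K)$. This gives (\ref{J}), and (\ref{trunc}) follows by restricting to $\xi\in J(t)$. The lower bound in (\ref{laplace}) comes from the event $\{\xi\le s\}$. For the upper bound, that event contributes at most $8F(s)$, and the event $\{2^is<\xi\le2^{i+1}s\}$ contributes at most $(1+2^{i+1})^3\exp(-2^i)K^{i+1}F(s)$, which is summable over $i\ge0$. Finally (\ref{tilt}) follows from (\ref{J}) and (\ref{laplace}). \qed

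\section{The FPP model}
\label{sec:FPP}
Let $(\bV,\bE)$ be a finite connected graph whose edges carry independent nonnegative {\em traversal times} $\xi_e$. Fix distinct vertices $v',v''$. A {\em path} will always mean the edge-set of a self-avoiding path joining them. Write
\[ X:=\min_{p}\sum_{e\in p}\xi_e,\qquad \mu:=\Ex X,\qquad \Xi:=\max_{e\in\pi}\xi_e , \]
where $\pi$ is a {\em minimal path}, that is, one attaining $X$. Ties may be broken by any measurable rule. The two quantities to be compared are
\[ \sigma:=\frac{\sd(X)}{\mu},\qquad \Delta:=\|\Xi/\mu\|_0=\inf\{\delta>0:\Pr(\Xi>\delta\mu)\le\delta\} . \]

The main theorem of \cite{aldous} concerns Exponential $\xi_e$ with arbitrary rates $w_e$. It bounds $\sigma$ above by a universal function of $\Delta$ that vanishes as $\Delta\downarrow0$, and below by a universal positive function of $\Delta$. The upper function is not made explicit there. The logarithm of the lower one is of order $-\Delta^{-2}\log(1/\Delta)$ for small $\Delta$. We know of no later sharpening or extension of that theorem. The neighboring literature includes the following.
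\begin{itemize}
\item Upper bounds on fluctuations for IID times on $\Ints^d$, starting with Kesten \cite{kesten}; see the survey \cite{50years}. The size of $\Xi$ in that setting is studied by Nakajima \cite{nakajima}.
\item Lower bounds on fluctuations on $\Ints^2$, obtained by perturbing the traversal times or by antichain arguments \cite{chatterjee,DHHX,elboim}.
\item Sufficient conditions for concentration of the minimum over an arbitrary family of sets with IID weights, due to Talagrand \cite[sec.~8.3]{talagrand} and Larsson Danielsson \cite{danielsson}. These involve the largest cardinality of a set in the family.
\end{itemize}

Our main result, like that of \cite{aldous}, involves neither the size of the graph nor the scales of the individual edges. Different edges may also have differently shaped distributions.

\begin{Theorem}
\label{Tmain}
If every $\xi_e$ is $K$-regular, then
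\[ c\ \Ex\left[\frac{\Xi^2}{\log^2(2+\mu/\Xi)}\right]\ \le\ \var X\ \le\ C\,\mu\ \Ex(\Xi\wedge\mu). \]
Consequently
\begin{equation}
c\,\frac{\Delta^{3/2}}{\log(2/\Delta)}\ \le\ \sigma\ \le\ C\,\Delta^{1/2}. \label{L0}
\end{equation}
\end{Theorem}
To deduce (\ref{L0}) from the first assertion, note that $\Ex(\Xi\wedge\mu)\le2\Delta\mu$ and $\Pr(\Xi>\Delta\mu/2)>\Delta/2$.

The lower bound comes from a stronger statement, which compares tail probabilities at every scale and around every center.

\begin{Theorem}
\label{Ttail}
If every $\xi_e$ is $K$-regular, then for all $\theta,s>0$,
\[ \Pr\big(\Xi>70\,s\log(2+\theta/s)\big)\le C\ \Pr(|X-\theta|>s). \]
\end{Theorem}

The last result says that neither the bounds (\ref{L0}) nor the hypothesis can be improved. Fix any distribution $\nu$ on $[0,\infty)$ with finite positive mean. Given rates $w_e>0$, let $\xi_e=\eta_e/w_e$, where the $\eta_e$ are IID with distribution $\nu$. The best possible monotone bounding functions for this shape are
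\[ \psi^+(\delta):=\sup\{\sigma:\Delta\le\delta\},\qquad \psi_-(\delta):=\inf\{\sigma:\Delta\ge\delta\}, \]
taken over all finite connected graphs, rates and vertex pairs. In this notation, Aldous's criterion is that $\psi^+(0+)=0$ and $\psi_->0$ when $\nu$ is Exponential.

\begin{Theorem}
\label{Tsharp}
(a) If $\nu$ is regular, in particular if it is Exponential, then as $\delta\downarrow0$,
\[ \psi^+(\delta)\asymp\delta^{1/2},\qquad \psi_-(\delta)\asymp\frac{\delta^{3/2}}{\log(1/\delta)} . \]
(b) If $\nu$ is not regular, then $\psi^+(0+)>0$ or $\psi_-(1/2)=0$.
\end{Theorem}
Here $\asymp$ means that the ratio stays between two positive constants.

Both extremes occur when a nearly deterministic route of length $1$ is beaten, with probability about $\delta$, by a shortcut. If the shortcut is a single edge, it saves time of order $1$, and the variance has order $\delta$. If instead the shortcut is the best of very many disjoint $k$-edge paths, it saves only order $1/k$, although its longest edge has order $(\log k)/k$. Equating the latter with $\delta$ gives variance of order $\delta^3/\log^2(1/\delta)$.

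\subsection{Some preliminaries}
\label{sec:prelim}
\noindent{\bf (a)}
We use two standard results. The {\em Efron--Stein inequality} \cite[Theorem 3.1]{BLM} says that a square-integrable function $Y$ of independent variables $(\xi_e)$ satisfies $\var Y\le\sum_e\Ex\var(Y\mid\xi_f,f\ne e)$. The {\em Berry--Esseen theorem} says that the distribution function of a standardized sum of $k$ IID variables differs from the standard Normal one by at most $\beta/\sqrt k$, where $\beta$ is the third absolute moment of a standardized summand.

\medskip\noindent{\bf (b)}
Next come two lemmas about a single $K$-regular variable $\xi$. Let $m$ be the mean of the tilted distribution $\nu^1$. Thus $\Ex[(\xi-m)\re^{-\xi}]=0$, and $m\le C$ by (\ref{tilt}). For $a>0$ define
\begin{equation}
v(a):=\int_{b<a}(a-b)\,\big((a-b)\wedge4\big)\ \nu^1(db). \label{def-v}
\end{equation}
This function is increasing, and $0<v(a)\le4a$. Given $\xi$, let $\xi^\downarrow$ be drawn from $\nu$ conditioned on $J(\xi)$. Then $\xi^\downarrow\le\xi/2$.

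\begin{Lemma}
\label{L:down}
We have $v(a)\ge ca$ for $a>4$. For every measurable $\Phi\ge0$,
\[ \Ex[\xi\,\Phi(\xi^\downarrow);\,\xi>4]\le C\,\Ex[v(\xi)\Phi(\xi)] . \]
\end{Lemma}
{\bf Proof.}
Put $a_0:=(4\wedge\ell)/(2K)$. By (R2) and (\ref{J}) we have $F(a_0)\ge cF(4)$, so $\nu^1(J(a_0))\ge c$ by (\ref{tilt}). Since $J(a_0)\subseteq(0,a_0/2]$,
\begin{equation}
v(a)\ge c\,a\,(a\wedge4)\quad\mbox{for }a>a_0 . \label{vlower}
\end{equation}
This contains the first assertion. The left side of the second equals $\int I(a)\Phi(a)\,\nu(da)$, where
\[ I(a):=\int_{b>4}\frac{b\ \ind_{\{a\in J(b)\}}}{\nu(J(b))}\ \nu(db). \]
Now $I(a)=0$ unless $a>a_0$, so by (\ref{vlower}) it suffices to show $I(a)\le Ca(a\wedge4)$.

A value $b\in(4,\ell]$ contributes only if $2a\le b<2Ka$, which forces $a>2/K$. By (\ref{J}) and (R2), these values contribute at most $Ca\,F(2Ka)/F(2a)\le Ca$. A value $b>\max(4,\ell)$ contributes only if $a\in J(\ell)$, which forces $a>\ell/(2K)$. By (\ref{J}) and (R1), these values contribute at most $C\,\Ex[\xi;\xi>4]\le C\min(\ell,\ell^2)$. In both cases the contribution is at most $Ca(a\wedge4)$. \qed

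\begin{Lemma}
\label{L:lip}
Let $r:(0,\infty)\to[0,\infty)$ be nonincreasing and $1$-Lipschitz. Then
\[ \Ex\big[(m-\xi)(\re^{r(\xi)}-1)\big]\le C\,\Ex[\xi;\,r(\xi)>0] . \]
\end{Lemma}
{\bf Proof.}
Assume $r\not\equiv0$. Put $D:=m+r(m)$ if $r(m)>0$, and $D:=\inf\{t:r(t)=0\}$ otherwise. In both cases $r>0$ on $(0,D)$, and
\[ r(t)\le(D-t)^+\mbox{ for }t\le m,\qquad r(t)\ge(D-t)^+\mbox{ for }t\ge m . \]
So the left side in the lemma is at most $Q:=\Ex[(m-\xi)(\re^{D-\xi}-1)^+]$. By (\ref{trunc}) it suffices to show $Q\le C\bar DF(D)$.

If $D\le1\wedge\ell$, then $Q\le m(\re^D-1)F(D)\le CDF(D)$. For the other cases, use $(y-1)^+=y-(y\wedge1)$ and $\Ex[(\xi-m)\re^{-\xi}]=0$ to get
\[ Q=\Ex\big[(\xi-m)(\re^{D-\xi}\wedge1)\big]\le\Ex\big[\xi\,(\re^{D-\xi}\wedge1)\big] . \]
If $D>\ell$, this is at most $\ell\le C\bar DF(D)$. If $1<D\le\ell$, it is at most $\Ex[\xi\,\re^{1-\xi/D}]\le CDF(D)$ by (\ref{laplace}). \qed

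\medskip\noindent{\bf (c)}
Finally we record some deterministic facts about a configuration $\omega\in(0,\infty)^{\bE}$ of traversal times. The {\em excess} of a path $p$ is $\sum_{e\in p}\omega_e-X(\omega)$. The {\em gap} $g_f(\omega)$ of an edge $f$ is the least excess of a path avoiding $f$, and is $\infty$ if there is no such path. For $y\ge0$ define the {\em backbone}
\[ T_y(\omega):=\bigcap\{p:\ p\mbox{ has excess}\le y\}=\{f:g_f(\omega)>y\} . \]
For an edge $e$ lying on some minimal path, define also
\[ T^e_y(\omega):=\bigcap\{p:\ e\in p\mbox{ and $p$ has excess}\le y\} . \]
Each of these sets lies within a minimal path. As functions of $y$ they are decreasing, right-continuous step functions.

\begin{Lemma}
\label{L:back}
Suppose $f$ lies on a minimal path for $\omega$, and $\omega'$ is obtained by lowering $\omega_f$ by $d>0$. Then $X(\omega')=X(\omega)-d$ and $g_f(\omega')=g_f(\omega)+d$, and the minimal paths for $\omega'$ are the minimal paths for $\omega$ that contain $f$. Moreover:
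\begin{enumerate}
\item[(i)] $T_y(\omega')=T_y(\omega)$ for $y<g_f(\omega)$;
\item[(ii)] $T_y(\omega')=T^f_y(\omega)$ for $y<d$;
\item[(iii)] if $f\in T^e_z(\omega)$, then $e$ lies on a minimal path for $\omega'$, and $T^e_y(\omega')=T^e_y(\omega)$ for $y\le z$.
\end{enumerate}
\end{Lemma}
{\bf Proof.}
The minimum falls by exactly $d$. So paths through $f$ keep their excess, and all other paths have their excess raised by $d$. This gives the first assertions. In each of (i)--(iii), every path in either intersection passes through $f$, so the two intersections are over the same paths. \qed

\section{Proof of upper bound in Theorem \ref{Tmain}}
\label{sec:UB}
Rescale so that $\mu=1$, and put $\rho:=\Ex(\Xi\wedge1)$. We must show $\var X\le C\rho$.

\medskip\noindent{\bf Outline of proof.}
Step 1 handles a truncation of $X$. It follows the usual Efron--Stein proof of Kesten's bound (see \cite{50years}), with a one-edge estimate that does not depend on the scale of the edge. Step 2 handles the upper tail, which may be heavy. There we compare each traversal time with the minimum of several independent copies, a version of the device of Walkup \cite{walkup} that is also used in \cite{danielsson}.

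\medskip\noindent{\bf Details of proof. Step 1.}
Fix $t\in(0,\infty]$ and an edge $e$, and condition on the other traversal times. Then $X\wedge t=\min(A,B+\xi_e)$. Here $A$ is the smaller of $t$ and the best time of a path avoiding $e$, and $B+\xi_e$ is the best time of a path through $e$. If $A\le B$ the conditional variance is zero. Otherwise put $D:=A-B\in(0,\infty]$. By (R1) and Lemma \ref{L:basic} applied to $\xi_e$, the conditional variance is
\[ \var(\xi_e\wedge D)\le\min\big(D^2F(D),K\ell^2\big)\le C\bar D^2F(D)\le C\,\Ex[\xi_e^2;\,\xi_e<D] . \]
When $\xi_e<D$, we have $X<t$ and $e$ lies on every minimal path. So the Efron--Stein inequality gives
\begin{equation}
\var(X\wedge t)\le C\,\Ex\Big[\sum_{e\in\pi}\xi_e^2;\ X<t\Big] . \label{ES}
\end{equation}
Since $\sum_{e\in\pi}\xi_e^2\le X\Xi$ and $\Xi\le X$, we obtain
\begin{equation}
\var(X\wedge t)\le Ct^2\rho\quad(1\le t<\infty),\qquad \Pr(X>2)\le\var(X\wedge2)\le C\rho . \label{step1}
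\end{equation}

\medskip\noindent{\bf Step 2.}
Take four independent copies $\xi^1,\dots,\xi^4$ of the whole configuration, with associated $X^i,\pi^i,\Xi^i$. Let $\GG$ be the $\sigma$-field they generate, and put $M_e:=\min_i\xi^i_e$. Write $F_e,\ell_e$ for the distribution function and mean of $\xi_e$. Two applications of (R3) give
\[ \Pr(K^2M_e\le t)\le4F_e(t/K^2)\le F_e(t),\qquad 0<t\le\ell_e . \]
Hence $\hat\xi_e:=\xi_e\wedge(\ell_e/2)$ is stochastically smaller than $K^2M_e$. Using independent extra randomness for each $e$, we may therefore first construct $\hat\xi_e\le K^2M_e$ from $M_e$, and then draw $\xi_e$ from its conditional distribution given $\hat\xi_e$. The resulting $(\xi_e)$ have the correct joint distribution, and they are conditionally independent given $\GG$.

By (R1) and the Paley--Zygmund inequality, $\Pr(\xi_e\ge\ell_e/2)\ge1/(4K)$. So $\Ex(\xi_e^2\mid\hat\xi_e)\le16K^2\hat\xi_e^2$, and thus
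\[ \Ex(\xi_e^2\mid\GG)\le L^2M_e^2,\qquad L:=4K^3 . \]
Let $I$ be the first index minimizing $X^i$, and put $Y:=X^I$ and $S:=\sum_{e\in\pi^I}\xi_e$. Then
\[ X\le S,\qquad \Ex(S\mid\GG)\le LY,\qquad \var(S\mid\GG)\le L^2\,Y\,\Xi^I . \]
It follows that $(X-2L)^+\le|S-\Ex(S\mid\GG)|+L(Y-2)^+$. Squaring, and using $\Xi^I\le Y$,
\begin{align*}
\Ex\big((X-2L)^+\big)^2&\le2L^2\,\Ex[Y\,\Xi^I]+2L^2\,\Ex[Y^2;Y>2]\\
&\le C\sum_{i=1}^4\Ex(\Xi^i\wedge2)+C\,\Ex[Y^2;Y>2] .
\end{align*}
For $y\ge2$, (\ref{step1}) and Markov's inequality give $\Pr(Y>y)=\Pr(X>y)^4\le C\rho\,y^{-3}$. So both terms on the right are at most $C\rho$. Using (\ref{step1}) again,
\[ \var X\le2\var(X\wedge2L)+2\,\Ex\big((X-2L)^+\big)^2\le C\rho , \]
as required. \qed

\section{Proof of lower bound in Theorem \ref{Tmain}}
\label{sec:LB}
The main task is to prove Theorem \ref{Ttail}. By rescaling we may take $s=1$. Put
\[ Z:=X-\theta,\qquad \WW:=\{|Z|\le1\},\qquad \LL:=\{Z<-1\}, \]
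and $x:=70\log(2+\theta)$, so that $x>48$. It is enough to show
\begin{equation}
\Pr(\WW\cap\{\Xi>x\})\le C\,\Pr(\LL) . \label{goal}
\end{equation}
A subscript $f$ on $\nu,\nu^1,m,v$ refers to the traversal time $\xi_f$. We write $\xi^{f\downarrow}$ for the configuration $\xi$ with $\xi_f$ replaced by $\xi_f^\downarrow$.

\medskip\noindent{\bf Outline of proof.}
As in \cite{aldous}, the starting point is that shortening an edge of a minimal path lowers $X$ by the same amount. The difficulty is that many configurations can be shortened into the same one. We control this by comparing the time spent on a backbone with its tilted mean, which leads to two cases (Step 1). If the time is comparatively large, then shortening backbone edges moves probability from $\WW$ to $\LL$ with bounded multiplicity (Step 2). If it is comparatively small, then shortening the long edge produces a configuration of a kind that is exponentially unlikely (Step 3). Step 4 assembles the bounds.

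\medskip\noindent{\bf Details of proof. Step 1.}
Call an edge-set $T$ {\em heavy} in the configuration $\omega$ if
\begin{equation}
\sum_{f\in T}(\omega_f-m_f)\ge Z(\omega)+11 . \label{heavy}
\end{equation}
Lowering an edge of $T$ that lies on a minimal path reduces both sides equally, so {\em it does not affect whether $T$ is heavy}. Let $y^*(\omega)$ be the least $y\ge0$ for which $T_y$ is heavy, and put $U^*:=T_{y^*}$. If there is no such $y$, put $y^*:=\infty$ and $U^*:=\emptyset$.

Fix an ordering of $\bE$. Let $\Omega_0$ be the set of configurations in which $Z\le1$ and some edge on some minimal path has time greater than $x$. On $\Omega_0$, let $e_0$ be the first such edge. Define
\[ \Omega_1:=\{\omega\in\Omega_0:\ T^{e_0}_y\mbox{ is heavy for some }y\le x/2\},\qquad\Omega_2:=\Omega_0\setminus\Omega_1 . \]
On $\Omega_1$ put $U:=T_y^{e_0}$ for the least such $y$, so that $e_0\in U$. Off $\Omega_1$ put $U:=\emptyset$. Finally define
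\[ \tau:=\min\big(y^*,\,(-Z-11)^+\big) . \]
Note that on $\{\tau>0\}$ the event $\LL$ occurs, and in particular $X\le\theta$.

\begin{Lemma}
\label{L:moves}
Let $\omega'$ be obtained from $\omega$ by lowering the time of one edge $f$.
\begin{enumerate}
\item[(i)] If $\omega\in\Omega_1$ and $f\in U(\omega)\setminus\{e_0(\omega)\}$, then $\omega'\in\Omega_1$, with the same $e_0$ and the same $U$.
\item[(ii)] If $\omega\in\Omega_1$, $f=e_0(\omega)$ and $\omega'_f\le\omega_f/2$, then $U^*(\omega')=U(\omega)$.
\item[(iii)] If $\omega\in\Omega_2$, $f=e_0(\omega)$ and $\omega'_f\le\omega_f/2$, then $f\in T_0(\omega')$ and $\tau(\omega')\ge x/4$.
\end{enumerate}
\end{Lemma}
{\bf Proof.}
For (i), Lemma \ref{L:back} shows that $Z$ decreases, and that the set of candidates for $e_0$ can only shrink while still containing $e_0(\omega)$. So $\omega'\in\Omega_0$ and $e_0$ is unchanged. By Lemma \ref{L:back}(iii), the sets $T^{e_0}_y$ are unchanged up to and including the level that defines $U(\omega)$. They all contain $f$, so their heaviness is unchanged too.

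In (ii) and (iii) the edge $f$ is lowered by more than $x/2$. By Lemma \ref{L:back}(ii), $T_y(\omega')=T^f_y(\omega)$ for all $y\le x/2$. These sets contain $f$, so they are heavy in $\omega'$ exactly when they are heavy in $\omega$. This proves (ii). In case (iii) it gives $y^*(\omega')\ge x/2$, and we also have $-Z(\omega')-11\ge x/2-12\ge x/4$. \qed

\medskip\noindent{\bf Step 2.}
\begin{Lemma}
\label{L:heavy}
$\Pr(\Omega_1\cap\WW)\le C\,\Pr(\LL)$.
\end{Lemma}
{\bf Proof.}
Define
\[ V:=\sum_{f\in U}v_f(\xi_f),\qquad V^*:=\sum_{f\in U^*}v_f(\xi_f),\qquad B:=\sum_{f\in U}\xi_f\ind_{\{\xi_f>4\}} . \]
We read $0/0$ as $0$. On $\Omega_1$ we have $V\ge v_{e_0}(\xi_{e_0})\ge c$, so $G:=\ind_{\Omega_1}/V$ is bounded. We use the tent function
\[ h(z):=(6-|z+5|)^+ , \]
which vanishes outside $(-11,1)$ and equals $1-z$ on $[-5,1]$. On $\Omega_1$ the set $U$ is heavy, so $\sum_{f\in U}(\xi_f-m_f)\ge0$ whenever $h(Z)>0$. Writing $G_f:=G\,\ind_{\{f\in U\setminus\{e_0\}\}}$, we therefore have
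\begin{equation}
0\le\Ex\big[G\,\re^{-Z}h(Z)\,\xi_{e_0}\big]+\sum_f\Ex\big[G_f\,\re^{-Z}h(Z)\,(\xi_f-m_f)\big] . \label{start}
\end{equation}

Fix $f$ and all times except $t=\xi_f$. By Lemma \ref{L:moves}(i), the set $\{t:G_f(t)>0\}$ is an initial interval of $(0,\infty)$. On this interval $U$ is constant, and $Z=z_0+t$ for a constant $z_0$. Since $v_f$ is increasing, $G_f(t)$ is nonincreasing on all of $(0,\infty)$. With $\phi(t):=G_f(t)h(z_0+t)$, the covariance identity behind Chebyshev's association inequality gives
\begin{align*}
\int(t-m_f)\phi(t)\,\nu_f^1(dt)&=\iint_{b<t}(t-b)\big(\phi(t)-\phi(b)\big)\,\nu_f^1(db)\,\nu_f^1(dt)\\
&\le\iint_{b<t}(t-b)\,G_f(t)\big(h(z_0+t)-h(z_0+b)\big)\,\nu_f^1(db)\,\nu_f^1(dt) .
\end{align*}
The measure $\re^{-(z_0+t)}\nu_f(dt)$ is a constant multiple of $\nu_f^1(dt)$. So (\ref{start}) implies
\begin{equation}
0\le\Ex[G\,\re^{-Z}R],\qquad R:=h(Z)\,\xi_{e_0}+\sum_{f\in U\setminus\{e_0\}}R_f , \label{R}
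\end{equation}
where
\[ R_f:=\int_{b<\xi_f}(\xi_f-b)\,\big[h(Z)-h\big(Z-(\xi_f-b)\big)\big]\,\nu_f^1(db) . \]

On $\Omega_1$ we have $Z\le1$, and we bound $R$ in three ranges.
\begin{itemize}
\item Suppose $|Z|\le1$. If $\xi_f\le4$ then $R_f=-v_f(\xi_f)$, by (\ref{def-v}) and the linearity of $h$ on $[-5,1]$. If $\xi_f>4$, which includes the case $f=e_0$, then the term of $R$ belonging to $f$ is at most $2\xi_f\le6\xi_f-v_f(\xi_f)$. So $R\le6B-V$.
\item Suppose $-11<Z<-1$. Since $h(z)-h(z-d)\le d\wedge6$ for $d\ge0$, we have $R_f\le2v_f(\xi_f)$. Also $h(Z)\xi_{e_0}\le Cv_{e_0}(\xi_{e_0})$ by Lemma \ref{L:down}. So $R\le CV$.
\item Suppose $Z\le-11$. Then $R=0$.
\end{itemize}
In the first two ranges $\re^{-1}\le\re^{-Z}\le\re^{11}$. Substituting into (\ref{R}),
\begin{equation}
\Pr(\Omega_1\cap\WW)\le C\,\Ex[B/V;\,\Omega_1\cap\WW]+C\,\Pr(\LL) . \label{BV}
\end{equation}

It remains to bound the expectation in (\ref{BV}). Define a function of the configuration by
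\[ \Phi_f:=\ind_{\LL}\left(\frac{\ind_{\{f\in U\}}}{V}+\frac{\ind_{\{f\in U^*\}}}{V^*}\right) . \]
Suppose $\xi\in\Omega_1\cap\WW$, $f\in U(\xi)$ and $\xi_f>4$. Passing to $\xi^{f\downarrow}$ lowers $Z$ by more than $2$, so $\xi^{f\downarrow}\in\LL$. By Lemma \ref{L:moves}(i),(ii), the set $U(\xi)$ equals either $U(\xi^{f\downarrow})$ or $U^*(\xi^{f\downarrow})$. Since $v_f$ is increasing, it follows that $1/V(\xi)\le\Phi_f(\xi^{f\downarrow})$. Now apply Lemma \ref{L:down} in coordinate $f$, conditionally on the other coordinates:
\begin{align*}
\Ex[B/V;\,\Omega_1\cap\WW]&\le\sum_f\Ex\big[\xi_f\,\Phi_f(\xi^{f\downarrow});\,\xi_f>4\big]\\
&\le C\,\Ex\sum_fv_f(\xi_f)\,\Phi_f(\xi)\ \le\ 2C\,\Pr(\LL) .
\end{align*}
Together with (\ref{BV}) this proves the lemma. \qed

\medskip\noindent{\bf Step 3.}
\begin{Lemma}
\label{L:tau}
$\Ex[\tau(\re^\tau-1)]\le C\,\theta\,\Pr(\LL)$.
\end{Lemma}
{\bf Proof.}
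Put $r_f:=g_f\wedge\tau=\min(g_f,y^*,(-Z-11)^+)$, which is at most $\theta$. We claim that $r_f$ is a nonincreasing $1$-Lipschitz function of $\omega_f$ when the other times are fixed. That is, if $\omega'$ is obtained by lowering $\omega_f$ by $d>0$, then
\begin{equation}
r_f(\omega)\le r_f(\omega')\le r_f(\omega)+d . \label{rLip}
\end{equation}
If $g_f(\omega)=0$ then $g_f(\omega')\le d$, and (\ref{rLip}) is clear. If $g_f(\omega)>0$ then Lemma \ref{L:back} applies, and both $g_f$ and $-Z$ increase by $d$. For $y<g_f(\omega)$, the set $T_y$ is the same in the two configurations and contains $f$, so it is heavy in both or in neither. Therefore
\[ y^*(\omega')\wedge g_f(\omega)=y^*(\omega)\wedge g_f(\omega). \]
So in passing from $\omega$ to $\omega'$, each of $y^*\wedge g_f$ and $(-Z-11)^+$ increases by an amount in $[0,d]$. This proves (\ref{rLip}).

Apply Lemma \ref{L:lip} in each coordinate and sum. The edges with $r_f>0$ all lie in $T_0$, and there are none unless $\tau>0$. Hence
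\[ \Ex\sum_f(m_f-\xi_f)(\re^{r_f}-1)\le C\,\Ex\sum_f\xi_f\ind_{\{r_f>0\}}\le C\,\Ex[X;\tau>0]\le C\,\theta\,\Pr(\LL) . \]
On the other hand, for $0\le y<\tau$ the set $T_y=\{f:g_f>y\}$ is not heavy. By (\ref{heavy}) this means $\sum_{f\in T_y}(m_f-\xi_f)>-Z-11\ge\tau$. Thus
\[ \sum_f(m_f-\xi_f)(\re^{r_f}-1)=\int_0^\tau\re^y\sum_{f\in T_y}(m_f-\xi_f)\ dy\ \ge\ \tau(\re^\tau-1) . \]
The last two displays prove the lemma. \qed

\medskip\noindent{\bf Step 4.}
Let $\Psi_f$ be the indicator of $\{f\in T_0,\ \tau\ge x/4\}$. Using in turn Lemma \ref{L:moves}(iii), then Lemma \ref{L:down} with $v_f(a)\le4a$, and then $X\le\theta$ on $\{\tau>0\}$,
\[ x\,\Pr(\Omega_2)\le\sum_f\Ex\big[\xi_f\,\Psi_f(\xi^{f\downarrow});\,\xi_f>4\big]\le C\,\Ex\sum_f\xi_f\,\Psi_f(\xi)\le C\,\theta\,\Pr(\tau\ge x/4) . \]
By Lemma \ref{L:tau}, Markov's inequality and the choice of $x$,
\[ \Pr(\Omega_2)\le C\,\theta^2\re^{-x/4}\,\Pr(\LL)\le C\,\Pr(\LL) . \]
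The event $\WW\cap\{\Xi>x\}$ is contained in $(\Omega_1\cap\WW)\cup\Omega_2$. So this bound and Lemma \ref{L:heavy} give (\ref{goal}), and Theorem \ref{Ttail} is proved.

To deduce the lower bound in Theorem \ref{Tmain}, put $\Lambda:=\log(2+\mu/\Xi)$ and $Y:=c_0\Xi/\Lambda$, for a small absolute constant $c_0\in(0,1)$. Then $2+\mu/Y\le\re^\Lambda(1+\Lambda/c_0)\le\re^{2\Lambda}/c_0$. Since $\Lambda\ge\log2$,
\[ 70\,Y\log(2+\mu/Y)\le70\,c_0\big(2+\log_2(1/c_0)\big)\,\Xi\le\Xi \]
once $c_0$ is small enough. The function $s\mapsto s\log(2+\mu/s)$ is strictly increasing. So Theorem \ref{Ttail} with $\theta=\mu$ gives $\Pr(Y>s)\le C\,\Pr(|X-\mu|>s)$ for all $s>0$. Integrating against $2s\,ds$ yields $\Ex Y^2\le C\var X$. \qed

\section{Proof of Theorem \ref{Tsharp}}
\label{sec:examples}
In this section $F$ and $\ell$ belong to the fixed distribution $\nu$. Suppose first that $\nu$ has infinite variance. A single path of $n$ edges of rate $1$ then has $\sigma=\infty$. Also $\Delta\to0$ as $n\to\infty$, because finiteness of the mean gives $n(1-F(\eps n))\to0$ for each $\eps>0$. So $\psi^+\equiv\infty$, which proves (b) in this case. From now on $\nu$ has finite variance.

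All the remaining examples come from one graph, with integer parameters $N,k\ge1$ and $n\ge2$ and a real parameter $b>0$. Join $v'$ to $v''$ by $N+1$ internally disjoint paths. Each of $N$ {\em shortcuts} has $k$ edges of rate $1$, followed by one edge of rate $n$ that serves only to keep the graph simple. The last path has $n$ edges of rate $n\ell/b$. Let $S_i$ be the total time of the rate-$1$ edges on shortcut $i$, and put $Y:=\min_iS_i$. As $n\to\infty$ with the other parameters fixed:
\begin{itemize}
\item $X\to Y\wedge b$ in $L^2$;
\item $\Xi$ is at most $Y\ind_{\{Y\le b\}}$ plus a term tending to $0$ in probability;
\item on $\{Y<b\}$, outside an event of vanishing probability, $\pi$ is a shortcut with $S_i=Y$.
\end{itemize}
We always choose $n$ last, and sufficiently large.

\paragraph{Proof of (a) for $\psi^+$.}
By (\ref{L0}) we need only an example with $\Delta\le\delta$ and $\sigma\ge c\sqrt\delta$. Put $p:=\delta/2$ and $k:=1$. Choose $b$ with $0<F(b)\le p$, and let $N:=\lfloor p/F(b)\rfloor$. Then $\Pr(Y\le b)\le p$, so $\Delta\le\delta$. By (R2),
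\[ \Pr(Y\le b/2)\ge1-\exp(-NF(b/2))\ge cp . \]
Hence $\var(Y\wedge b)\ge(b/2)^2\,\Pr(Y\le b/2)\,\Pr(Y>b)\ge cpb^2$. Since $\Ex(Y\wedge b)\le b$, we get $\sigma\ge c\sqrt\delta$.

\paragraph{Proof of (a) for $\psi_-$.}
By (\ref{L0}) we need only an example with $\Delta\ge\delta$ and $\sigma\le C\delta^{3/2}/\log(1/\delta)$, for small $\delta$. We analyze one shortcut by the classical tilting method \cite{bahadur}.

Let $k$ be large in terms of $K$, and let $0<s\le\ell/\log k$. By (\ref{tilt}) and (R2), $\nu^s$ gives mass at least $c$ to each of $J(s)$ and $J(s/2K)$, and these intervals are $s/(4K)$ apart. So $\nu^s$ has mean and standard deviation in $[cs,Cs]$, and third moment at most $Cs^3$. Let $b$ be $k$ times its mean.

Write $S$ for the sum of the $k$ rate-$1$ times on one shortcut. Write $\widetilde\Pr,\widetilde\Ex$ for probability and expectation when these times are instead IID with distribution $\nu^s$. For any function $H\ge0$ of the $k$ times,
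\begin{equation}
\Ex H=\kappa\sqrt k\ \widetilde\Ex\big[H\,\re^{(S-b)/s}\big] , \label{change}
\end{equation}
where $\kappa>0$ is a normalizing factor not depending on $H$. By the Berry--Esseen theorem, under $\widetilde\Pr$ the sum $S$ falls in any given interval of length $s$ with probability at most $C/\sqrt k$. For the same reason, $\widetilde\Pr(b-C_1s<S<b)\ge1/\sqrt k$ for a suitable $C_1=C_1(K)$ and all large $k$. So (\ref{change}) gives
\begin{equation}
q:=\Pr(S<b)\ge c\kappa,\qquad \Ex\big((b-S)^+\big)^2\le C\kappa s^2\sum_{j\ge0}(j+1)^2\re^{-j}\le Cs^2q . \label{overshoot}
\end{equation}
Put $u:=s\log k$, so that $s\le u\le\ell$. By (\ref{tilt}), $\nu^s(J(u))\ge c/\sqrt k$. Using (\ref{change}) again, for large $k$,
\begin{equation}
\Pr\big(S<b,\mbox{ all $k$ times}\le u/(2K)\big)\le\kappa\sqrt k\,\re^{-c\sqrt k}\le q/12 . \label{nolong}
\end{equation}
None of the constants here depends on $s$.

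Now put $p:=5\delta\le1$. Since $q\le F(b)\le F(Cks)$, for given $k$ we can choose $s$ so small that $q\le p$. Let $N:=\lfloor p/q\rfloor$. Then $\Pr(Y<b)\ge1-\re^{-p/2}\ge p/3$. By (\ref{nolong}), with probability at least $p/4$ we have $Y<b$ and every shortcut with $S_i<b$ has an edge time exceeding $u/(2K)$. By (\ref{overshoot}),
\[ \Ex\big((b-Y)^+\big)^2\le N\,Cs^2q\le Cps^2 . \]
Thus $\var(Y\wedge b)\le Cps^2$, and for large $k$ the mean of $Y\wedge b$ lies in $[cks,Cks]$. So there is $c_1=c_1(K)>0$ such that
\[ \sigma\le\frac{C\sqrt\delta}{k},\qquad\Pr\left(\frac\Xi\mu>c_1\frac{\log k}{k}\right)>\delta . \]
Take $k:=\lfloor c_1\delta^{-1}\log(1/\delta)\rfloor$. For small $\delta$ we have $k\ge1/\delta$, so $c_1(\log k)/k\ge\delta$. Hence $\Delta\ge\delta$ and $\sigma\le C\delta^{3/2}/\log(1/\delta)$.

\paragraph{Proof of (b).}
Since $\nu$ has finite variance and is not regular, one of (R2) and (R3) fails for every $K$. We take $k=1$ and a small $\eps>0$.

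Suppose (R2) fails for every $K$. Then there is $t>0$ with $F(t)<\eps^2F((1+\eps)t)$, because iterating the opposite inequality would give (R2). Take $b:=2t$ and $N:=\lceil1/(\eps F((1+\eps)t))\rceil$. Then
\[ \Pr(Y\le t)\le2\eps,\qquad\Pr(Y>(1+\eps)t)\le\re^{-1/\eps} . \]
So as $\eps\downarrow0$ we obtain examples in which $X/t\to1$ in $L^2$ and $\Xi/t\to1$ in probability. In these examples $\sigma\to0$ and $\Delta\to1$. Thus $\psi_-(1/2)=0$.

Suppose instead that (R2) holds for some $K$ but (R3) fails for every $K$. Then $F>0$ on $(0,\infty)$, so $\nu$ is not a point mass and $F(\ell)<1$. There is $t\in(0,\ell]$ with $F(\eps t)\ge(1-\eps)F(t)$, because iterating the opposite inequality would give (R3). Take $b:=t$ and $N:=\lfloor1/F(t)\rfloor$. Then
\[ 0<(1-F(\ell))^{1/F(\ell)}\le\Pr(Y>t)\le\re^{-1/2},\qquad\Pr(\eps t<Y\le t)\le\eps . \]
So the events $\{Y\le\eps t\}$ and $\{Y>t\}$ both have probability bounded away from $0$ as $\eps\downarrow0$. Hence $\mu/t$ and $\sigma$ are bounded away from $0$. But $\Pr(\Xi>2\eps t)\le2\eps$, so $\Delta\to0$. Thus $\psi^+(0+)>0$. \qed

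\section{Final remarks}
\label{sec:remarks}
{\bf (a).} Sections \ref{sec:prelim}--\ref{sec:LB} never use the fact that paths come from a graph. So Theorems \ref{Tmain} and \ref{Ttail} hold, with the same constants, for the minimum total weight over any nonempty family of nonempty subsets of a finite set. Examples are spanning trees, perfect matchings and traveling salesman tours.

\medskip\noindent
{\bf (b).} For an Exponential(1) variable $\xi$, direct calculation gives
\[ \Ex[\xi^2;\xi<D]-\var(\xi\wedge D)=\re^{-D}(2\cosh D-2-D^2)\ge0 . \]
So for Exponential times with arbitrary rates, (\ref{ES}) holds with $C=1$, and in particular $\var X\le\Ex\sum_{e\in\pi}\xi_e^2$.

\medskip\noindent
{\bf (c).} Aldous \cite{aldous} points out that one would prefer a criterion stated directly in terms of the rates $(w_e)$. We do not give one, and the following example indicates an obstacle. Take graphs with Exponential times for which $X/n\to\gamma$ in $L^2$, such as large boxes in $\Ints^d$ with $\gamma$ the time constant. Add a disjoint route made of a long path of almost deterministic length $bn$, followed by one edge of mean $n$. The new $X/n$ converges to $\min(\gamma,b+\eta)$ with $\eta$ Exponential(1), and this limit is constant exactly when $b\ge\gamma$. So any exact criterion in terms of the rates would also determine the time constant of $\Ints^d$.

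\end{document}
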